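\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\bsl}{\backslash}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cusp}{\mathrm{cusp}}
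\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\Res}{Res}

\title{A stable converse theorem for $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an approximate converse theorem for $GL(n)$ over a number field. The distance from a set of unitary generic local representations, with any ramification, to a cuspidal representation is bounded linearly by the failure of their Whittaker series to satisfy one equation on a compact set. The constant is polynomial in the conductor. There is no non-vanishing hypothesis, so self-dual data are included. We also show that the series itself is close to a cuspidal Hecke eigenform, and that the linear dependence is optimal. The proof replaces the annihilating operator of earlier work by an a priori estimate on the non-cuspidal spectrum.
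\end{abstract}

\maketitle

\section{Introduction}

Most Maass cusp forms are known only through numerical approximations. Weyl's law, proved by Selberg for $SL(2,\Z)$ and extended to higher rank in \cite{Muller,LV}, shows that they are plentiful but does not locate any of them. Candidates are produced by Hejhal's algorithm \cite{Hejhal} for $GL(2)$, and by the methods of Bian \cite{Bian} and of Farmer, Koutsoliotas and Lemurell \cite{FKL} in higher rank. One then has to prove that a true cusp form lies near the candidate. Booker, Str\"ombergsson and Venkatesh \cite{BSV} did this for $SL(2,\Z)$. They made a quasi-mode out of the candidate and removed its continuous part with an operator of Lindenstrauss and Venkatesh \cite{LV}. Child \cite{Child} extended the method to Maass forms on $GL(2)$ of any level and character, and Seymour-Howell \cite{SH} treated squarefree levels with the trace formula.

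Sarnak asked how to decide whether given local representations of $GL(n)$ are close to the components of an automorphic representation of bounded conductor (see \cite[\S1]{Lee}). Lee's approximate converse theorem \cite{Lee} gives a sufficient condition for unramified data over $\Q$. Let $F$ be the Whittaker series of the data, and let $\widetilde F$ be the automorphic function that agrees with $F$ on a fundamental domain. Lee bounds the squared distance to a cuspidal representation by an explicit multiple of
\begin{equation}\label{e:Lee}
\frac{\sup|F-\widetilde F|^2}{|\widehat\natural_p^n|^2\int_{y_1,\dots,y_{n-1}\ge Y}|W_\infty(y)|^2\,d^*y},\qquad Y>p^{2^{n+1}} .
\end{equation}
Here $W_\infty$ is the archimedean Whittaker function, $p$ is an auxiliary prime, and $\widehat\natural_p^n$ is the eigenvalue of an operator that annihilates Eisenstein series. To our knowledge this is the only theorem of its kind for $n\ge3$.

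The number $\widehat\natural_p^n$ must be assumed non-zero. For $n\ge3$ it vanishes at every $p$ when the data are self-dual, so that symmetric square lifts, for example, are excluded. The integral in \eqref{e:Lee} sees only a far tail of $W_\infty$. For $n\geq3$ the supremum is over a non-compact set. The goal of this paper is to remove these restrictions, along with those on the ramification and the ground field (Theorem \ref{t:main}), and to obtain an estimate in both directions (Theorem \ref{t:stable}).

\subsection{Quasi-forms and the non-cuspidal spectrum}

Let $k$ be a number field of degree $d$, with integers $\fo$ and adeles $\A$. Let $G=GL(n)$ with $n\ge2$. Write $Z$ for its centre, $B$ for the upper triangular subgroup, $N$ for the unipotent radical of $B$, and $K=\prod K_v$ for the standard maximal compact subgroup. Let $Z_+\subset G_\infty$ be the group of positive real scalars. For $1\le j<n$ let $P_j$ be the standard parabolic subgroup of type $(j,n-j)$, with unipotent radical $N_j$, and put $P=P_{n-1}$. Embed $G'=GL(n-1)$ in the upper left corner and put $N'=N\cap G'$. The standard character $\psi$ of $k\bsl\A$ gives the character $\psi(u)=\psi(\sum u_{i,i+1})$ of $N(\A)$. An ideal $\fn$ has norm $|\fn|$ and principal congruence subgroup $K(\fn)$. A right $K(\fn)$-invariant function is said to have \emph{level} $\fn$.

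Put $\|g\|=\prod_v\max(\|g_v\|_{\rm op},\|g_v^{-1}\|_{\rm op})$, where the operator norms are squared at complex places. If $g\in N(\A)\diag(t_1,\dots,t_n)K$, put $y_j(g)=|t_j/t_{j+1}|_\A$. For $H\ge2$ define
$$\cB(H)=\{g:\|g\|\le H\},\qquad \fS(H)=\{g: y_j(g)\ge H^{-1}\text{ for all }j\}.$$
The ball $\cB(H)$ is compact. Fix $H_0\ge2$ such that $\fS=\fS(H_0)$ satisfies $G(k)\fS=G(\A)$.

Let $\{X_i\}$ be an orthonormal basis of the Lie algebra of $G_\infty$ for the form $\mathrm{Tr}_{k_\infty/\R}\mathrm{tr}(XY^*)$, and put $\cC_0=\Delta=-\sum X_i^2$. Fix generators $\cC_1,\dots,\cC_r$ of the centre $\mathfrak z$ of the complexified enveloping algebra, where $\cC_1$ is the Casimir operator of $\mathrm{Tr}_{k_\infty/\R}\mathrm{tr}(XY)$. Then $\Delta+\cC_1$ is a scalar on each $K_\infty$-type.

\begin{dfn}[{\bf Local data}]\label{d:data}
Fix a unitary character $\omega$ of $k^\times\R_{>0}\bsl\A^\times$ and a non-zero ideal $\fn\subset\fo$. Let $\cM$ be a finite or infinite set of places. We require it to contain the archimedean places, the divisors of $\fn$, the places where $\psi$ or $\omega$ ramifies, and at least one prime not dividing $\fn$. Let $\fp$ be such a prime of least norm, and put $p=|\fp|$.

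For $v\in\cM$ let $\Pi_v$ be an irreducible unitary generic representation of $G(k_v)$ with central character $\omega_v$, and let $W_v\ne0$ lie in its Whittaker model. We require $W_\infty$ to lie in a single $K_\infty$-type. At finite places we require $W_v$ to be fixed by $K_v(\fn)$, with $W_v(1)=1$ for almost all $v$. For $v\notin\cM$ put $W_v(zu\kappa)=\omega_v(z)\psi_v(u)$ on $Z(k_v)N(k_v)K_v$, and $W_v=0$ elsewhere. Let $W=\prod_vW_v$. Define $\lambda_i$ by $\cC_iW=\lambda_iW$, and put
$$Q=2+|\fn|+|\lambda_0|+\dots+|\lambda_r|.$$
\end{dfn}

For new vectors and minimal $K_\infty$-types, $Q$ is bounded polynomially in the analytic conductor of $\Pi=(\Pi_v)_{v\in\cM}$. A function $f$ has \emph{the type of $W$} if it has central character $\omega$ and $W\mapsto f$ extends to a $K$-equivariant linear map on the span of the $K$-translates of $W$. A cuspidal representation has the type of $W$ if it contains a non-zero function of that type. In particular it is then unramified wherever $W$ is.

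\begin{dfn}[{\bf Distance}]
For finite $v$, let $\mathcal Z_v$ be the centre of the algebra of compactly supported $K_v(\fn)$-bi-invariant measures on $G(k_v)$. An element $T\in\mathcal Z_v$ acts on the $K_v(\fn)$-fixed vectors of an irreducible $\pi_v$ by a scalar $T(\pi)$. A \emph{test set of size $q\ge2$} is a finite set $\cT\subset\bigcup_{v\in\cM}\mathcal Z_v$ of measures supported in $\cB(q)$ whose total variations $|T|$ have sum at most $q$. Put
$$d_\cT(\Pi,\pi)=\sum_{i=1}^r|\lambda_i-\cC_i(\pi)|^2+\sum_{T\in\cT}|T(\Pi)-T(\pi)|^2 .$$
\end{dfn}

For $v\nmid\fn$ and $1\le j\le n$, let $T_v^{(j)}\in\mathcal Z_v$ be the Hecke operator whose eigenvalue is the $j$th elementary symmetric function of the Satake parameters. If $\cT$ consists of these operators for the primes in a finite set $S$, we write $d_S$ for $d_\cT$. The size is then at most a fixed power of the largest norm in $S$, and for suitable generators $\cC_i$ the number $d_S$ is at least the distance used in \cite{Lee}. At a ramified finite place the scalars $T(\pi)$ still determine a generic $\pi_v$, since they determine its supercuspidal support.

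\begin{dfn}[{\bf Quasi-form and defect}]
The \emph{quasi-form} of the data is
$$F(g)=\sum_{\gamma\in N'(k)\bsl G'(k)}W(\gamma g).$$
Let $w=\diag\left(I_{n-2},\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\right)$. The \emph{defect} and the \emph{relative defect} are
$$\delta(H)=\sup_{g\in\cB(H)}|F(wg)-F(g)|,\qquad \epsilon(H)=\frac{\delta(H)}{\sup_\fS|F|}.$$
\end{dfn}

The function $F$ is left $P(k)$-invariant, so it is automorphic exactly when it is left invariant under $w$. We shall see that $0<\sup_\fS|F|<\infty$ and that $\sup_\fS|F|\ge\sup_\fS|W|$. The full defect on a Siegel set is
$$\delta^*(H)=\sup\{|F(\gamma g)-F(g)|:\ \gamma\in G(k),\ g\in\fS(H),\ \gamma g\in\fS(H)\}.$$
Our first ingredient is a maximum principle, which controls it from a compact set. In all statements, $A$ is a sufficiently large constant depending only on $n$ and $k$.

\begin{thm}\label{t:max}
For $H\ge2$ we have $\delta(H)\le\delta^*(H^2)$ and
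$$\delta^*(H)\le (QpH)^A\,\delta\big((pH)^A\big).$$
\end{thm}

The second ingredient replaces the annihilating operator. Give $[G]=Z_+G(k)\bsl G(\A)$ volume one. For a smooth vector $\Phi\in L^2([G])$ put $\cS_m(\Phi)=\|(1+\Delta)^m\Phi\|_2$. Let $\Phi_{N_j}(g)=\int_{N_j(k)\bsl N_j(\A)}\Phi(ug)\,du$. We say that $\Phi$ is \emph{cuspidal above} $Y\geq2$ if, for every $j$ and every $H\ge2$,
$$\Phi_{N_j}(g)=0\quad\text{whenever } g\in\fS(H)\text{ and }y_j(g)\ge YH^{2n^2}.$$
These functions are analogues of the pseudo-cusp forms of Lax and Phillips \cite{LP}.

\begin{thm}\label{t:gap}
There is an integer $m=m(n,k)$ with the following property. Let $Q\ge2$, and let $\lambda_0,\dots,\lambda_r$ be any complex numbers of modulus at most $Q$. Let $\Phi\in L^2([G])$ be a smooth vector of level $\fn$, with $|\fn|\le Q$. If $\Phi$ is cuspidal above $Q$ and orthogonal to all cusp forms, then
$$\|\Phi\|_2\le Q^A\sum_{i=0}^r\cS_m\big((\cC_i-\lambda_i)\Phi\big).$$
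\end{thm}

The $\lambda_i$ are allowed to lie in the continuous or the residual spectrum.

\subsection{Approximate converse theorem}

\begin{thm}[Approximate converse theorem]\label{t:main}
Take any local data with $\epsilon(p^A)\le(Qp)^{-A}$. For every test set $\cT$ of size $q$ there is a cuspidal automorphic representation $\pi$ of $GL(n,\A)$, of the type of $W$, such that
\begin{align}
d_\cT(\Pi,\pi)^{1/2}&\le (Qpq)^A\;\epsilon\big((pq)^A\big),\label{e:main1}\\
d_\cT(\Pi,\pi)^{1/2}&\le p^A\exp\big(q^A\sqrt Q\big)\;\epsilon(p^A).\label{e:main2}
\end{align}
\end{thm}

In \eqref{e:main2} one compact set serves for all places. When enough local components are given, the quasi-form itself is close to an eigenform.

\begin{thm}[Stability]\label{t:stable}
Suppose that $\cM$ contains all primes of norm at most $Q^A$. There is a cusp form $\varphi$ of the type of $W$, which is zero or generates an irreducible representation $\pi$, such that
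\begin{equation}\label{e:stable}
\sup_\fS|F-\varphi|\le\min\big\{Q^A\delta(Q^A),\ \exp(Q^A)\,\delta(p^A)\big\}.
\end{equation}
For all $H\ge Q^{2A}$,
\begin{equation}\label{e:twosided}
\tfrac12\,\delta^*(H)\le\sup_{\fS(H)}|F-\varphi|\le 2Q^A\,\delta^*(H).
\end{equation}
If the right side of \eqref{e:stable} is at most $\frac12\sup_\fS|F|$, then $\varphi\ne0$, and this single $\pi$ satisfies \eqref{e:main1} and \eqref{e:main2} for all test sets.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The exponent one of $\epsilon$ in Theorem \ref{t:main} cannot be increased, and the factor in \eqref{e:main2} cannot be polynomial in $q$. See Proposition \ref{p:sharp}.
\item If $\cM$ contains all places then $p\ll\log Q$. If moreover $k=\Q$ and the level is odd, then $p=2$ and the ball in \eqref{e:main2} depends only on $n$.
\item We have not computed $A$, so for numerical work on $GL(2)$ the explicit bounds of \cite{BSV,Child} are not superseded. We do not know whether the factor in \eqref{e:main2} can be made polynomial in $Q$ for fixed $q$, or whether the ball can be replaced by an arbitrary non-empty open set.
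\end{enumerate}
\end{rmk}

We now specialize to the setting of \cite{Lee}. Let $k=\Q$, $\fn=(1)$ and $\omega=1$, and let $W$ be right $K$-invariant. Up to a constant factor, $F$ is then Lee's quasi-Maass form on $\mathbb H^n=SL(n,\R)/SO(n)$. Let $\fF\subset\fS(2)$ be Grenier's fundamental domain, which is used in \cite{Lee} to define $\widetilde F$. Let $\fF_\rho$ be its $\rho$-neighbourhood. Let $\fF_S$ be the union of its translates by the upper triangular matrices that define the operators $T_v^{(j)}$ for $v\in S$.

\begin{thm}\label{t:classical}
In this setting let $S\subset\cM$ be a finite set of primes, all at most $q$, where $q\geq 2$. Let $0<\rho\le1$. There is an everywhere unramified cuspidal representation $\pi$ of $PGL(n,\A)$ such that $d_S(\Pi,\pi)^{1/2}\sup_\fF|F|$ is at most each of the following:
\begin{enumerate}[\rm(a)]
\item $(Qq/\rho)^A\sup_{\fF_\rho\cup\fF_S}|F-\widetilde F|$;
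\item $\rho^{-A}\exp(q^A\sqrt Q)\sup_{\fF_\rho}|F-\widetilde F|$;
\item $(Qpq)^A\sup\{|F(wz)-F(z)|: z\in SL(n,\R),\ \|z\|\le(pq)^A\}$.
\end{enumerate}
\end{thm}

Here neither non-vanishing nor smallness is assumed. Part (a) uses the same sets as the proof of \eqref{e:Lee} in \cite[\S3.1]{Lee}. The factor $\widehat\natural_p^n$ has gone, and the tail integral is replaced by $\sup_\fF|F|^2$, which is at least $|W_\infty(y)|^2$ for every $y$ with all $y_j\ge1$.

\section{Quasi-forms and the non-cuspidal spectrum}

The first two subsections collect facts on reduction theory and automorphic functions, for which \cite{MW} is a general reference. Theorems \ref{t:max} and \ref{t:gap} are proved in \S\ref{ss:max} and \S\ref{ss:gap}.

The letters $C$ and $c$ denote large and small positive constants that may change from line to line. They, and all implied constants, depend only on $n$ and $k$ unless a subscript shows otherwise. A \emph{monomial} is a product of the $X_i$, acting by right differentiation.

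\subsection{Preliminaries}

The norm $\|\cdot\|$ is submultiplicative, bi-$K$-invariant and invariant under inversion. The diagonal entries of a triangular matrix are bounded by its operator norm, so
\begin{equation}\label{e:y}
\|h\|^{-2}\le y_j(gh)/y_j(g)\le\|h\|^2 .
\end{equation}
In particular $\cB(H)\subset\fS(H^2)$. Put $\hgt(g)=\max(2,y_1(g),\dots,y_{n-1}(g))$.

\begin{lem}\label{l:red}
\begin{enumerate}[\rm(i)]
\item Every $g\in\fS(H)$ can be written as $\beta ah$. Here $\beta\in B(k)$; the matrix $a=\diag(a_i)\in G_\infty$ has positive real entries with $(a_j/a_{j+1})^d=y_j(g)$; and $|\det h|_\A=1$, $\|h\|\le H^C$, with the finite part of $h$ in a fixed compact set. Hence $g\in B(k)Z_+g_1$ with $|\det g_1|_\A=1$ and $\|g_1\|\le(H\hgt(g))^C$.
\item Let $\gamma\in G(k)$ and $g,\gamma g\in\fS(H)$. Then $H^{-4n^2}\le y_j(\gamma g)/y_j(g)\le H^{4n^2}$. If $y_j(g)>H^{2n^2}$ then $\gamma\in P_j(k)$.
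\item Let $\xi\in k^n$ with $\xi_i\ne0$. Replace the $i$th row of $I_n$ by $\xi$ and permute the rows in any way. The resulting matrix has norm $\ll\prod_v\max(1,|\xi_1|_v,\dots,|\xi_n|_v)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $k\bsl\A$ and $k^\times\bsl\A^1$ are compact, $g=\beta uat\kappa$ with $\kappa\in K$, where $u\in N(\A)$ and $t\in(\A^1)^n$ lie in fixed compact sets. Take $h=(a^{-1}ua)t\kappa$.

(ii) Let $e_1,\dots,e_n$ be the standard row vectors, let $I_0=\{j+1,\dots,n\}$, and let $g\in N(\A)\diag(t_i)K$. Use the standard $K$-invariant adelic norm on $\bigwedge^{n-j}$, and put $\Lambda_j(g)=\|e_{I_0}g\|=|t_{j+1}\cdots t_n|_\A$. Let $e_I$ be the lexicographically first basis vector that occurs in $e_{I_0}\gamma$. Its coefficient lies in $k^\times$ and is unchanged by $N(\A)$. By the product formula,
$$\Lambda_j(\gamma g)\ge\prod_{i\in I}|t_i|_\A=\Lambda_j(g)\prod_ly_l(g)^{c_l},$$
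where the $c_l\ge0$ are integers with sum at most $n^2$. Thus $\Lambda_j(\gamma g)\ge H^{-n^2}\Lambda_j(g)$, and by symmetry $\Lambda_j(\gamma g)\le H^{n^2}\Lambda_j(g)$. The first claim follows from $y_j=\Lambda_{j-1}\Lambda_{j+1}\Lambda_j^{-2}$. If $\gamma\notin P_j(k)$ then $I\ne I_0$, so $c_j\ge1$. This gives $H^{-n^2}y_j(g)\le H^{n^2}$.

(iii) The entries of the inverse are $0$, $1$, $1/\xi_i$ and $-\xi_l/\xi_i$. By the product formula, $\prod_v\max(1,|\xi_i|_v^{-1})=\prod_v\max(1,|\xi_i|_v)$.
\end{proof}

The next lemma is the usual approximation by the constant term \cite[I.2.10]{MW}, with attention to the level.

\begin{lem}\label{l:decay}
Let $\Phi$ be a smooth left $N_j(k)$-invariant function of level $\fn$ on $G(\A)$. For $g\in\fS(H)$ and $l\ge1$,
$$|\Phi(g)-\Phi_{N_j}(g)|\le(H|\fn|)^{C_l}\,y_j(g)^{-l/d}\max_{\deg X=l}\ \sup_{u\in N_j(\A)}|X\Phi(ug)|,$$
where $X$ runs over monomials.
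\end{lem}

\begin{proof}
Replacing $\Phi$ by $\Phi(\beta\,\cdot)$, we may assume that $g=ah$ as in Lemma \ref{l:red}(i). The group $N_j$ is a vector group. The function $u\mapsto\Phi(ug)$ descends to the torus $N_j(k_\infty)/N_j(M\fo)$ for some positive integer $M\ll|\fn|$. This torus has diameter $O(M)$. Applying the mean value theorem $l$ times shows that the function differs from its mean by $O_l(M^l)$ times the supremum of its $l$th derivatives. Differentiation along $Y\in\mathrm{Lie}\,N_j(k_\infty)$ is right differentiation by $\Ad(g_\infty^{-1})Y$, and this has norm at most $H^Cy_j(g)^{-1/d}\|Y\|$.
\end{proof}

\subsection{Automorphic functions}

In any unitary representation we have $\|X\Phi\|\ll_X\|(1+\Delta)^{\deg X}\Phi\|$ for smooth vectors $\Phi$ \cite{Nelson}. Let $O$ be a fixed bounded neighbourhood of $1$ in $G_\infty$. The map $h\mapsto gh$ from $OK(\fn)$ to $[G]$ has multiplicity at most $(2\|g\|)^C$ modulo $Z_+$, and $K(\fn)$ has volume $\gg|\fn|^{-n^2}$. So the local Sobolev inequality gives an integer $m_0$ such that
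\begin{equation}\label{e:sob}
|X\Phi(g)|\ll_X(2|\fn|\,\|g\|)^C\,\cS_{m_0+\deg X}(\Phi)
\end{equation}
for smooth vectors $\Phi\in L^2([G])$ of level $\fn$. The exponent $C$ does not depend on $X$. If $|\lambda|\le Q$, then induction on $m$, using $1+\Delta=(1+\lambda)+(\Delta-\lambda)$, gives
\begin{equation}\label{e:ell}
\cS_m(\Phi)\le Q^{C_m}\big(\|\Phi\|_2+\cS_m((\Delta-\lambda)\Phi)\big).
\end{equation}

\begin{lem}\label{l:loc}
There is an integer $m_1$ such that every smooth vector $\Phi\in L^2([G])$ of level $\fn$ that is cuspidal above $Y$ satisfies
$$|\Phi(g)|\le(Y|\fn|)^C\hgt(g)^{-1}\cS_{m_1}(\Phi)\qquad(g\in\fS).$$
\end{lem}

\begin{proof}
By Lemma \ref{l:red}(i), we may replace $\|g\|$ by $\hgt(g)$ in \eqref{e:sob} when $g\in\fS$. This suffices if $\hgt(g)\le YH_0^{2n^2}$. Otherwise choose $j$ with $y_j(g)=\hgt(g)$. Then $\Phi_{N_j}(g)=0$, and we apply Lemma \ref{l:decay} with a large fixed $l$.
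\end{proof}

The following is a standard propagation of smallness argument, of the kind used in \cite{LR}.

\begin{lem}\label{l:uc}
Let $\Phi$ be a bounded smooth function on $[G]$ that vanishes wherever all $y_j\ge Y$, with $Y\ge2$. If $|\lambda|\le Q$ then
$$\sup|\Phi|\le\exp\big(Y^C\sqrt Q\big)\sup|(\Delta-\lambda)\Phi|.$$
\end{lem}

\begin{proof}
Let $\mu$ and $\eta$ be the two suprema, and assume $\mu>0$ and $\eta<\infty$. The operator $\mathcal L=\Delta-\partial_s^2$ on $G_\infty\times\R$ is elliptic, with analytic coefficients and no term of order zero. Use balls about the identity for the left invariant metric. By the three spheres theorem \cite{Landis}, there are fixed small radii $r_1$ and $r_2>2r_1$, and $0<\theta<1$, such that solutions of $\mathcal Lv=0$ satisfy
$$\sup_{B_{2r_1}}|v|\ll\Big(\sup_{B_{r_1}}|v|\Big)^\theta\Big(\sup_{B_{r_2}}|v|\Big)^{1-\theta}.$$
Fix $g$ and put $v_0(h,s)=\Phi(gh)e^{s\sqrt\lambda}$. Then $|\mathcal Lv_0|\le e^{C\sqrt Q}\eta$ on $B_{r_2}$. Solve $\mathcal Lv_1=\mathcal Lv_0$ on $B_{r_2}$ with zero boundary values. By the maximum principle $|v_1|\le e^{C\sqrt Q}\eta$. Put
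$$x(g)=\frac{\eta+\sup_{h\in B_{r_1}\cap G_\infty}|\Phi(gh)|}{\eta+\mu}.$$
The three spheres inequality for $v_0-v_1$ gives $x(gh)\le e^{C\sqrt Q}x(g)^\theta$ for $h\in B_{r_1}\cap G_\infty$.

Let $g=ut\kappa\in\fS$, and let $a\in G_\infty$ be positive and diagonal. Right multiplication by $\kappa_\infty^{-1}a\kappa_\infty$ multiplies $y_j(g)$ by $y_j(a)$. So $g$ can be reached in $l\ll\log Y$ steps from a point where $x=\eta/(\eta+\mu)$, with $l$ independent of $g$. Iterating and taking the supremum over $g$, we get
$$1\le e^{C\sqrt Q/(1-\theta)}\big(\eta/(\eta+\mu)\big)^{\theta^l}.$$
Since $\theta^{-l}\le Y^C$, the lemma follows.
\end{proof}

We next quote three facts about cuspidal representations $\sigma,\sigma'$ of general linear groups of degree at most $n$ over $k$. They are normalized to be trivial on positive real scalars. All $L$-functions are without archimedean factors, and $R\ge2$.

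\begin{enumerate}[(F1)]
\item Suppose that $\sigma$ has a non-zero vector of level $\fn$. Then its conductor divides $\fn^n$ \cite{MY}. If its infinitesimal character is bounded by $R$, its analytic conductor is therefore at most $(R|\fn|)^C$. The number of $\sigma$ of analytic conductor at most $R$ is at most $R^C$ (\cite[\S2.6.5]{MV}, \cite[Appendix A]{BTZ}).

\item Let $\sigma,\sigma'$ have analytic conductor at most $R$. The function $L(s,\sigma\times\widetilde\sigma')$ is entire, except for a simple pole at $s=1$ when $\sigma=\sigma'$. In a fixed vertical strip, $|(s-1)L(s,\sigma\times\widetilde\sigma')|\le(R(2+|s|))^C$. The Euler factor at a prime $v$ has at most $n^2$ parameters, each of modulus at most $|v|^{1-2/(n^2+1)}$. See \cite[\S1]{Brumley}.

\item Under the same assumption, for real $t$ away from the pole,
$$\Res_{s=1}L(s,\sigma\times\widetilde\sigma)\ge R^{-C},\qquad|L(1+it,\sigma\times\widetilde\sigma')|\ge(R(2+|t|))^{-C}.$$
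These bounds are due to Brumley (\cite[Theorems 3 and 5]{Brumley}, \cite{BrumleyApp}).
\end{enumerate}

Theorem 5 of \cite{Brumley} is stated for $\sigma\ne\sigma'$, so we recall why its method also covers $L(s)=L(s,\sigma\times\widetilde\sigma)$. If $|t|$ is below a suitable negative power of $R$, the pole dominates. Otherwise apply \cite[Lemma 2]{Brumley} to $L(s)^2L(s+it)L(s-it)$. It shows that a smoothed coefficient sum of length $(R(2+|t|))^C$ is $\gg1$. Up to a negligible error, this sum is given by the residues at $1$ and $1\pm it$. By (F2), each residue is at most $|L(1+it)|(R(2+|t|))^{C}$.

The next lemma is the approximate form of strong multiplicity one pointed out in \cite{Brumley}.

\begin{lem}\label{l:sep}
Let $\pi\ne\pi'$ be cuspidal representations in $L^2([G])$ with non-zero vectors of level $\fn$. Suppose that $|\fn|$ and all $|\cC_i(\pi)|$, $|\cC_i(\pi')|$ for $i\geq1$ are at most $2Q$. Then there are $j$ and a prime $v\nmid\fn$ with $|v|\le Q^C$ such that $|T_v^{(j)}(\pi)-T_v^{(j)}(\pi')|\ge Q^{-C}$.
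\end{lem}

\begin{proof}
Omit the Euler factors at the divisors of $\fn$, and write
$$L^\fn(s,\pi\times\widetilde\pi)-L^\fn(s,\pi'\times\widetilde\pi)=\sum_{\mathfrak m} b(\mathfrak m)|\mathfrak m|^{-s}.$$
By (F1)--(F3), the residue $\kappa$ at $s=1$ is at least $Q^{-C}$. Fix a smooth $\phi\ge0$ of integral one supported in $[\frac12,1]$. Mellin inversion and a shift to $\mathrm{Re}\,s=\frac12$ give
$$\sum b(\mathfrak m)\phi(|\mathfrak m|/x)=\kappa x+O(Q^Cx^{1/2}).$$
This has modulus at least one when $x$ is a suitable fixed power of $Q$.

Let $\beta$ be the largest of the differences in the statement with $|v|\le x$. The coefficient of $|v|^{-es}$ in $L_v(s,\pi'\times\widetilde\pi)$ is a polynomial of degree at most $e$ in the $T_v^{(j)}(\pi')$. Its coefficients depend only on $\pi_v$, and the sum of their moduli is at most $|v|^{Ce}$. All the Hecke eigenvalues involved are at most $|v|^C$. Hence $|b(\mathfrak m)|\le x^C\beta$ for $|\mathfrak m|\le x$, and $\beta\ge x^{-C}$.
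\end{proof}

\subsection{Quasi-forms and the proof of Theorem \ref{t:max}}\label{ss:max}

A \emph{gauge} is a function
$$u\diag(t_i)\kappa\mapsto\phi(t_1/t_2,\dots,t_{n-1}/t_n)\prod_j|t_j/t_{j+1}|_\A^{-b},$$
where $b>0$ and $\phi\ge0$ is a Schwartz--Bruhat function invariant under the maximal compact subgroup of $(\A^\times)^{n-1}$. The function $W$ and each of its derivatives are dominated by gauges, and the sum of a gauge over $N'(k)\bsl G'(k)$ converges uniformly on compact sets. So $F$ is smooth and left $Z_+P(k)$-invariant. It satisfies every linear relation among right translates and derivatives that $W$ satisfies. Moreover
\begin{equation}\label{e:F}
F_{N_j}=0\quad(1\le j<n),\qquad \int_{N(k)\bsl N(\A)}F(ug)\overline{\psi(u)}\,du=W(g).
\end{equation}
For these facts see \cite[\S12]{JPSS} and \cite[\S6]{CPS}. The identities \eqref{e:F} use only absolute convergence and the equivariance of $W$ under $N(\A)$. For the first one, group the terms of $F$ by Bruhat cells. For a permutation matrix $\tau\in G'$, the group $\tau N_j\tau^{-1}$ occupies the positions $(i,l)$ with $i\in I$ and $l\notin I$, for a non-empty set $I$ with $n\notin I$. So it contains a simple root group, on which $\psi$ is non-trivial.

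By \eqref{e:F}, $\sup_\fS|F|\ge\sup_\fS|W|$ and $F\ne0$. Since $\Delta F=\lambda_0F$, the function $F$ is real analytic along $G_\infty$. Every component of every coset $gG_\infty$ meets the interior of $\fS$. Hence $\sup_\fS|F|>0$.

The next lemma expresses a value high in the cusp through values lower down. For $SL(2,\Z)$, Hecke relations were used to control a form in the cusp by Soundararajan \cite{Sound}. For $J\subset\{1,\dots,n-1\}$, let $P_J=\bigcap_{j\in J}P_j$, with unipotent radical $N_J$. Let $\varpi$ be a uniformizer at $\fp$. Put $b_j=\diag(\varpi I_j,I_{n-j})\in G(k_\fp)$, and $b^e=\prod_{j\in J}b_j^{e_j}$ for $e\in\Z^J$.

\begin{lem}\label{l:descent}
Let integers $s_j\ge0$ be given for $j\in J$. There are numbers $c_e$, indexed by the $e\in\Z^J$ with $s_j\le e_j<s_j+n!$, such that $\sum|c_e|\le p^{C\sum s_j}$ and
$$F(g)=\sum_ec_e\int_{N_J(\fo_\fp)}F(gub^e)\,du\qquad(g\in G(\A)).$$
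Here $du$ has total mass one.
\end{lem}

\begin{proof}
Let $V$ be the space of Iwahori-fixed vectors of $\Pi_\fp$. It has dimension at most $n!$, and it is preserved by $U_j=\int_{N(\fo_\fp)}\Pi_\fp(ub_j)\,du$. By the theorem of Borel and Casselman \cite[\S2]{Casselman}, $V$ maps isomorphically onto the Jacquet module of $\Pi_\fp$, and $U_j$ becomes the action of $b_j$. So each eigenvalue of $U_j$ is $p^{-j(n-j)/2}$ times a product of $j$ Satake parameters. These parameters have moduli between $p^{-1/2}$ and $p^{1/2}$.

It follows that the characteristic polynomial of $U_j$ has coefficients of modulus at most $p^C$, and constant term of modulus at least $p^{-C}$. Modulo this polynomial, multiplication by $x^{-1}$ has norm at most $p^C$ for the $\ell^1$ norm on coefficients. Hence $U_j^{-s_j}=\sum_{0\le i<n!}c_{j,i}U_j^i$ with $\sum_i|c_{j,i}|\le p^{Cs_j}$. Therefore
$$\prod_{j\in J}\ \sum_{0\le i<n!}c_{j,i}U_j^{s_j+i}=1\quad\text{on }V.$$
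Since $b_jN(\fo_\fp)b_j^{-1}\subset N(\fo_\fp)$, we have $\prod_j U_j^{e_j}=\int_{N(\fo_\fp)}\Pi_\fp(ub^e)\,du$. Apply this to the spherical vector $W_\fp$. We may then replace $N$ by $N_J$, because $b^e$ is central in the Levi subgroup of $P_J$. This proves the identity for $W$, and hence for $F$.
\end{proof}

\begin{lem}\label{l:max}
Let $\gamma\in G(k)$ and $g,\gamma g\in\fS(H)$. For every monomial $X$,
\begin{align*}
|XF(\gamma g)-XF(g)|&\le(QpH)^{C_X}\,\delta\big((pH)^C\big),\\
|XF(g)|&\le(QpH)^{C_X}\sup_{\cB((pH)^C)}|F| .
\end{align*}
\end{lem}

\begin{proof}
Put $D(x)=F(\gamma x)-F(x)$.

\emph{Step 1: points of bounded height.} Suppose that all $y_j(x)$ and $y_j(\gamma x)$ lie in $[R^{-1},R]$, with $R\ge2$. We claim that $|D(x)|\le\delta(R^C)$. By Lemma \ref{l:red}(i), $x\in B(k)Z_+x_1$ and $\gamma x\in B(k)Z_+x_2$, with $|\det x_i|_\A=1$ and $\|x_i\|\le R^C$. Then $x_2=\gamma'x_1$ with $\gamma'\in G(k)$ and $\|\gamma'\|\le R^C$, and $D(x)=F(\gamma'x_1)-F(x_1)$. This is zero if $\gamma'\in P(k)$. Otherwise Lemma \ref{l:red}(iii) gives $\beta\in P(k)$ with $e_{n-1}\beta=e_n\gamma'$ and $\|\beta\|\le R^C$. Then $\gamma'\in P(k)w\beta$, so $D(x)=F(w\beta x_1)-F(\beta x_1)$. The claim follows.

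\emph{Step 2: descent.} Let $J=\{j:y_j(g)>H^{2n^2}\}$. By Lemma \ref{l:red}(ii), $\gamma\in P_J(k)$. Since $F$ is right $K_\fp$-invariant, we may assume that $g_\fp\in B(k_\fp)$. Apply Lemma \ref{l:descent} at $g$ and at $\gamma g$, with $s_j=\lfloor\log_py_j(g)\rfloor$. This gives
$$|D(g)|\le\hgt(g)^C\max_{e,u}|D(gub^e)|.$$
The $\fp$-components of $g$ and $\gamma g$ lie in $P_J(k_\fp)$. So for $x=gub^e$ we have $x\in N_J(k_\fp)b^eg$ and $\gamma x\in N_J(k_\fp)b^e\gamma g$. Putting $e_j=0$ for $j\notin J$, we get
$$y_j(x)=p^{-e_j}y_j(g),\qquad y_j(\gamma x)=p^{-e_j}y_j(\gamma g).$$
By the choice of $s_j$ and Lemma \ref{l:red}(ii), all these numbers lie between $(pH)^{-C}$ and $(pH)^C$. By Step 1,
\begin{equation}\label{e:growth}
|D(g)|\le\hgt(g)^C\,\delta\big((pH)^C\big).
\end{equation}

\emph{Step 3: removal of the height.} We have $\Delta D=\lambda_0D$. By interior elliptic regularity, $|XD(g)|$ is at most $Q^{C_X}$ times the supremum of $|D(gh)|$ over $h\in G_\infty$ with $\|h\|\le2$. By \eqref{e:y}, we can apply \eqref{e:growth} at $gh$, with $4H$ in place of $H$. So
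\begin{equation}\label{e:growth2}
|XD(g)|\le Q^{C_X}\hgt(g)^{C}\,\delta\big((pH)^C\big),
\end{equation}
with $C$ independent of $X$. This is enough if $J$ is empty. Otherwise choose $j\in J$ with $y_j(g)=\hgt(g)$. As $\gamma$ normalizes $N_j$, the function $XD$ is left $N_j(k)$-invariant, and $(XD)_{N_j}=0$ by \eqref{e:F}. For $u\in N_j(\A)$, the points $ug$ and $\gamma ug$ have the same coordinates $y_i$ as $g$ and $\gamma g$. So \eqref{e:growth2} holds at $ug$ for all monomials. Lemma \ref{l:decay}, with $l\ge dC$, now gives the first inequality.

For the second, apply Steps 2 and 3 to $F$ in place of $D$, and use Lemma \ref{l:red}(i) in place of Step 1.
\end{proof}

In particular, $F$ and all its derivatives are bounded on each $\fS(H)$. The second assertion of Theorem \ref{t:max} is the case $X=1$ of the lemma. The first holds because $w\in K$ and $\cB(H)\subset\fS(H^2)$. \qed

\subsection{Proof of Theorem \ref{t:gap}}\label{ss:gap}

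Let $W_\Phi(g)=\int_{N(k)\bsl N(\A)}\Phi(ug)\overline{\psi(u)}\,du$. We show that a very good approximate eigenfunction, of the kind in the theorem, has a small Whittaker coefficient and small constant terms. Its Fourier expansion then forces it to be small.

\begin{lem}\label{l:whit}
Let $\Phi\in L^2([G])$ be a smooth vector of level $\fn$, orthogonal to the cusp forms. Suppose that $\cS_{m_0+1}(\Phi)\le1$ and $\cS_{m_0}((\cC_1-\lambda)\Phi)\le\eta$, where $\lambda\in\C$ and $0<\eta\le1$. Then $|W_\Phi(1)|\le(2|\fn|)^C\eta^c$.
\end{lem}

\begin{proof}
Let $R\ge2$. Use the joint spectral decomposition of $\Delta$ and $\cC_1$. Let $\Phi'$ be the part of $\Phi$ on which $\Delta\le R$ and $|\cC_1-\lambda|\le\eta^{1/2}$. Then $\cS_{m_0}(\Phi-\Phi')\le R^{-1}+\eta^{1/2}$. By \eqref{e:sob},
\begin{equation}\label{e:far}
|W_{\Phi-\Phi'}(1)|\le(2|\fn|)^C(R^{-1}+\eta^{1/2}).
\end{equation}

By Langlands' decomposition \cite[Chapter VI]{MW},
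$$\Phi'=\sum_{(M,\sigma)}\int E(\phi_\sigma(\nu),\nu)\,d\nu,\qquad\sum_{(M,\sigma)}\int\|\phi_\sigma(\nu)\|^2\,d\nu\ll1 .$$
Here $M$ is a standard Levi subgroup, and $\sigma=\bigotimes\sigma_i$ is a discrete automorphic representation of $M$, trivial on the positive scalars of each block. The parameter $\nu=(\nu_i)$ is imaginary and trivial on $Z_+$, and $\phi_\sigma(\nu)$ is a vector of level $\fn$ in the induced representation. For $M=G$ there is no integral.

For a suitable Euclidean norm, $\cC_1$ acts on the induced representation by $c_\sigma-|\nu|^2$. On a $K_\infty$-type $\tau$, the operator $\Delta$ acts by $c_{\sigma,\tau}+|\nu|^2$ with $c_{\sigma,\tau}\ge0$. The condition $\Delta\le R$ therefore gives $|\nu|^2\le R$. It also gives $\|X\phi_\sigma(\nu)\|\ll_XR^{\deg X}\|\phi_\sigma(\nu)\|$, so the infinitesimal character of $\sigma$ is bounded by $R^C$. Only finitely many $\sigma$ and $\tau$ occur, so the expansion holds pointwise, and we may take Whittaker coefficients term by term.

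The Whittaker coefficient of $E(\phi,\nu)$ is the Jacquet integral of the Whittaker coefficient of $\phi$ along $N\cap M$ \cite{Shahidi}. It vanishes unless $\sigma$ is cuspidal, because residual representations of general linear groups are not generic \cite{MWres}. Cuspidal terms with $M=G$ are absent by hypothesis. So we need only consider $M\ne G$ and $\sigma$ cuspidal. By (F1), there are at most $(R|\fn|)^C$ such $\sigma$, and each $\sigma_i$ has analytic conductor at most $(R|\fn|)^C$. For each of them, $\nu$ is confined to the set
$$|\nu|^2\le R,\qquad\big|c_\sigma-|\nu|^2-\lambda\big|\le\eta^{1/2}.$$
This is a shell in a space of positive dimension, and it has measure $\ll R^n\eta^{1/4}$.

Let $\Sigma$ consist of the archimedean places and the divisors of $\fn$ and of the different. If the $\nu_i$ are distinct and $\phi$ has level $\fn$, then
\begin{multline}\label{e:norm}
\int_{N'(k_\Sigma)\bsl G'(k_\Sigma)}|W_{E(\phi,\nu)}(h)|^2\,dh\\
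=\frac{c_\Sigma\,\|\phi\|^2}{\prod_i\Res_{s=1}L^\Sigma(s,\sigma_i\times\widetilde\sigma_i)\prod_{i<j}|L^\Sigma(1+\nu_i-\nu_j,\sigma_i\times\widetilde\sigma_j)|^2}.
\end{multline}
The constant $c_\Sigma=e^{O(\#\Sigma)}$ comes from the normalization of measures. This known identity combines the Rankin--Selberg formula for the norm of a cusp form \cite[\S4]{JS}, the value of the Jacquet integral outside $\Sigma$ \cite{CS}, and the unitarity of the Jacquet integral at the places in $\Sigma$ \cite[Appendix A]{FLO}. See also the harmonic weights in \cite{JN}.

By (F2) and (F3), the right side of \eqref{e:norm} is at most $(R|\fn|)^C\|\phi\|^2$. Apply this to $X\phi_\sigma(\nu)$ for the monomials $X$ of bounded degree. The Sobolev inequality near the identity of $G'$ gives
$$|W_{E(\phi_\sigma(\nu),\nu)}(1)|\le(R|\fn|)^C\|\phi_\sigma(\nu)\|$$
for almost all $\nu$. By the Cauchy--Schwarz inequality, $|W_{\Phi'}(1)|\le(R|\fn|)^C\eta^{1/8}$. Combine this with \eqref{e:far} and take $R=2\eta^{-c}$ for a small $c$.
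\end{proof}

Now let $\Phi$ be as in Theorem \ref{t:gap}, with $\|\Phi\|_2=1$. The argument below uses a number of derivatives depending only on $n$ and $k$, and we take $m$ large enough for this. Suppose that
$$\sum_{i=0}^r\cS_m((\cC_i-\lambda_i)\Phi)\le\eta,\qquad0<\eta\le1.$$
It suffices to prove that $\eta\ge Q^{-C}$. By \eqref{e:ell}, $\cS_m(\Phi)\le Q^C$. Call a function $\Psi$ on $G(\A)$ \emph{small} if $|\Psi(g)|\le(Q\|g\|)^C\eta^c$ for all $g$.

\medskip
\emph{Step 1: $W_\Phi$ is small.} Right translation by $g$ commutes with $\cC_1$ and multiplies the norms $\cS_{m_0}$ and $\cS_{m_0+1}$ by at most $(2\|g\|)^C$. The translate of $\Phi$ has a level of norm at most $|\fn|\,\|g\|^2$. Apply Lemma \ref{l:whit} to this translate, divided by $(Q\|g\|)^C$.

\medskip
\emph{Step 2: each $\Phi_{N_j}$ is small.} Let $a(s)=\diag(e^sI_j,I_{n-j})\in G_\infty$, and fix $g$. Since $\Phi$ is cuspidal above $Q$, we have $\Phi_{N_j}(a(s)g)=0$ for $s\ge s_0=C\log(Q\|g\|)$. For an automorphic function $\Psi$ put $h_\Psi(t)=\Psi_{N_j}(a(s_0-t)g)$.

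The algebra $\mathfrak z$ acts on constant terms through the Harish-Chandra homomorphism into the corresponding centre for the Levi subgroup of $P_j$. That centre is integral over the image of $\mathfrak z$, and it contains the generator of $a(s)$. So there are fixed $z_0,\dots,z_{l-1}\in\mathfrak z$ with
$$h_\Phi^{(l)}+\sum_{i<l}h_{z_i\Phi}^{(i)}=0 .$$
Write $z_i$ as a polynomial in $\cC_1,\dots,\cC_r$, and let $\zeta_i$ be its value at $(\lambda_1,\dots,\lambda_r)$. Then $z_i-\zeta_i$ is a combination of the operators $\cC_{i'}-\lambda_{i'}$, with coefficients in $\mathfrak z$ of bounded degree and of size at most $Q^C$. Differentiation in $t$ is right differentiation by a vector of norm at most $(2\|g\|)^C$. Put $\mathsf p(x)=x^l+\sum\zeta_ix^i$. By \eqref{e:sob} there is a fixed $b$ such that, for $t\ge0$,
\begin{equation}\label{e:ode}
|\mathsf p(d/dt)h_\Phi(t)|\le(Q\|g\|)^C\eta\,e^{bt},
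\end{equation}
and such that $e^{-bt}h_\Phi^{(i)}(t)$ is bounded for $i\le l$.

The roots of $\mathsf p$ may be large, so we use a bound that is uniform in them. Suppose that $h$ vanishes for $t\le0$, that $e^{-bt}h(t)$ is bounded, and that $|h'-\alpha h|\le Me^{bt}$. We claim that $|h(t)|\le Me^{(b+1)t}$. If $\mathrm{Re}\,\alpha\le b+1$, this follows from
$$h(t)=\int_0^te^{\alpha(t-s)}(h'-\alpha h)(s)\,ds.$$
If $\mathrm{Re}\,\alpha>b+1$, it follows from the same formula with $-\int_t^\infty$ in place of $\int_0^t$. Apply the claim to the $l$ linear factors in \eqref{e:ode} in turn. This gives $|h_\Phi(t)|\le(Q\|g\|)^C\eta\,e^{(b+l)t}$. Taking $t=s_0$ shows that $\Phi_{N_j}$ is small.

\medskip
\emph{Step 3: $\Phi$ is small.} We follow the Fourier expansion of Piatetski-Shapiro and Shalika \cite{Shalika}, keeping the constant terms. For $1\le l\le n$, let $\Phi_l$ be the $\psi$-Fourier coefficient of $\Phi$ along the unipotent radical of the parabolic subgroup of type $(l,1,\dots,1)$. Thus $\Phi_1=W_\Phi$ and $\Phi_n=\Phi$. Suppose that $\Phi_l$ is small for some $l<n$. Expand $\Phi_{l+1}$ along the $l$ entries above the diagonal in column $l+1$:
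$$\Phi_{l+1}(g)=\sum_{\xi\in k^l}c_\xi(g).$$
The term $c_0(g)$ is an average of $\Phi_{N_l}(ug)$ against a unitary character, with $u$ in a fixed compact set. It is small by Step 2. For $\xi\ne0$ we have $c_\xi(g)=\Phi_l(\diag(\gamma_\xi,I_{n-l})g)$, where $\gamma_\xi\in GL(l,k)$ is any matrix with last row $\xi$.

Since $\Phi$ has level $\fn$, there is a positive integer $M\le(Q\|g\|)^C$ such that $c_\xi(g)=0$ unless $\xi\in M^{-1}\fo^l$. Let $|\xi|$ be the Euclidean norm on $k_\infty^l$. By Lemma \ref{l:red}(iii) we can take $\|\gamma_\xi\|\le(M(2+|\xi|))^C$. On the other hand, integration by parts and \eqref{e:sob} give $|c_\xi(g)|\le(Q\|g\|)^C|\xi|^{-dl-1}$. Splitting the sum at $|\xi|=R\ge1$, we obtain
$$|\Phi_{l+1}(g)|\le(Q\|g\|)^C\big(R^C\eta^c+R^{-1}\big).$$
Taking $R$ to be a small power of $1/\eta$ shows that $\Phi_{l+1}$ is small. By induction $\Phi$ is small.

\medskip
\emph{Step 4.} By Step 3, Lemma \ref{l:red}(i) and Lemma \ref{l:loc}, every $g\in\fS$ satisfies
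$$|\Phi(g)|\le Q^C\min\big(\hgt(g)^C\eta^c,\ \hgt(g)^{-1}\big)\le Q^C\eta^{c/(C+1)}.$$
Since $\|\Phi\|_2=1$, we conclude that $\eta\ge Q^{-C}$. \qed

\section{Proofs}

\subsection{Proof of Theorem \ref{t:main}}

As in \cite{BSV,Lee}, we make $F$ automorphic and expand the result spectrally. Two constructions will be used, so we first isolate what is needed from them. Put $Y_0=(4H_0)^{2n^2+1}$ and $m_2=\max(m,m_1)$, with $m$ as in Theorem \ref{t:gap} and $m_1$ as in Lemma \ref{l:loc}.

\begin{dfn}
Let $\fD\subset G(\A)$ map onto $[G]$. A \emph{lifting of $F$ with error $\eta$ on $\fD$} is a smooth function $f$ on $[G]$, bounded together with each of its derivatives, such that:
\begin{enumerate}[(i)]
\item $f$ has the type of $W$ and is cuspidal above $Y_0$;
\item $f=F$ wherever all $y_j\ge Y_0$;
\item $|X(f-F)|\le\eta$ on $\fD$ for all monomials $X$ of degree at most $2m_2+\max_i\deg\cC_i$.
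\end{enumerate}
\end{dfn}

Let $f_\cusp=\sum_\pi f_\pi$ be the cuspidal projection of $f$. By multiplicity one \cite{Shalika}, each $f_\pi$ lies in an irreducible subspace. It has the type of $W$. For a test set $\cT$ of size $q$ put
$$\cR_\cT=\eta+\sum_{T\in\cT}\sup|(T-T(\Pi))f| .$$

\begin{lem}\label{l:strategy}
Let $f$ be a lifting with error $\eta$ on $\fD$. Then:
\begin{enumerate}[\rm(a)]
\item $\|f-f_\cusp\|_2\le Q^C\eta$;
\item $\sum_\pi d_\cT(\Pi,\pi)\|f_\pi\|_2^2\le Q^C\cR_\cT^2$;
\item $\cR_\cT\le\exp(q^C\sqrt Q)\,\eta$;
\item either $\sup_\fD|F|\le Q^C\eta$, or some cuspidal $\pi$ of the type of $W$ satisfies $d_\cT(\Pi,\pi)^{1/2}\sup_\fD|F|\le Q^C\cR_\cT$.
\end{enumerate}
\end{lem}

\begin{proof}
The automorphic function $(\cC_i-\lambda_i)f$ equals $(\cC_i-\lambda_i)(f-F)$. Evaluating on $\fD$, we get
\begin{equation}\label{e:res}
\sup|(\cC_i-\lambda_i)f|+\cS_{m_2}((\cC_i-\lambda_i)f)\ll Q\eta\qquad(0\le i\le r).
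\end{equation}
Orthogonal projections onto invariant subspaces commute with all our operators. This gives (b). It also shows that the Sobolev bound in \eqref{e:res} holds for $f-f_\cusp$. This function is cuspidal above $Y_0$, so Theorem \ref{t:gap}, with $\max(Q,Y_0)$ in place of $Q$, gives (a).

For (c), put $\Phi=(T-T(\Pi))f$. Since $(T-T(\Pi))F=0$, property (ii) and \eqref{e:y} show that $\Phi$ vanishes wherever all $y_j\ge Y_0q^2$. The operator $T$ commutes with $\Delta$, and $|T(\Pi)|\le|T|$ by unitarity. So $\sup|(\Delta-\lambda_0)\Phi|\ll|T|Q\eta$. Apply Lemma \ref{l:uc} and sum over $T$.

Finally, Lemma \ref{l:loc}, \eqref{e:ell}, \eqref{e:res} and (a) give
$$\sup_\fD|F|\le\eta+\sup|f|\le Q^C(\|f\|_2+\eta)\le Q^C(\|f_\cusp\|_2+\eta).$$
If the first alternative in (d) fails, then $\|f_\cusp\|_2\ge Q^{-C}\sup_\fD|F|>0$. By (b), some $\pi$ with $f_\pi\ne0$ satisfies $d_\cT(\Pi,\pi)\|f_\cusp\|_2^2\le Q^C\cR_\cT^2$.
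\end{proof}

We construct a lifting with a partition of unity. Fix a smooth function $\phi:(0,\infty)\to[0,1]$ that is zero below $1/(2H_0)$ and one above $1/H_0$. Put
$$\chi(g)=\prod_j\phi(y_j(g)),\qquad f(g)=\frac{\sum_\gamma\chi(\gamma g)F(\gamma g)}{\sum_\gamma\chi(\gamma g)},$$
where $\gamma$ runs over $B(k)\bsl G(k)$.

\begin{lem}\label{l:lift}
The function $f$ is a lifting with error $\eta=(Qp)^C\delta(p^C)$ on $\fS$. It satisfies $\cR_\cT\le(Qpq)^C\delta((pq)^C)$.
\end{lem}

\begin{proof}
By the Siegel property, the sums are locally finite and have $O(1)$ non-zero terms. The denominator is at least one. The function $\chi$ is invariant under $Z(\A)$ and right invariant under $K$, so $f$ has the type of $W$. Each derivative of $\chi$ is bounded, because $y_j(ut\kappa h)=y_j(t)y_j(\kappa h)$. Now
$$f(g)-F(g)=\frac{\sum_\gamma\chi(\gamma g)\,(F(\gamma g)-F(g))}{\sum_\gamma\chi(\gamma g)}.$$
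So Leibniz's rule and Lemma \ref{l:max} give
\begin{equation}\label{e:glue}
\sup_{\fS(H)}|X(f-F)|\le(QpH)^{C_X}\delta\big((pH)^C\big).
\end{equation}
This proves (iii). Together with Lemma \ref{l:max}, it shows that all derivatives of $f$ are bounded.

Let $g\in\fS(H)$ with $y_j(g)\ge Y_0H^{2n^2}$, and let $u\in N_j(\A)$. By Lemma \ref{l:red}(ii), only $\gamma\in P_j(k)$ contribute to the sums defining $f(ug)$. For such $\gamma$ we have $\chi(\gamma ug)=\chi(\gamma g)$, and $F(\gamma ug)$ has mean zero in $u$ by \eqref{e:F}. So $f$ is cuspidal above $Y_0$. If all $y_j(g)\ge Y_0$, then only $\gamma\in B(k)$ contributes, which gives (ii).

Finally, $(T-T(\Pi))f=(T-T(\Pi))(f-F)$. Evaluating on $\fS$ gives
$$\cR_\cT\le\eta+2q\sup_{\fS(H_0q^2)}|f-F|,$$
and we apply \eqref{e:glue}.
\end{proof}

For large $A$, the assumption $\epsilon(p^A)\le(Qp)^{-A}$ rules out the first alternative in Lemma \ref{l:strategy}(d). The second alternative provides $\pi$. Bounding $\cR_\cT$ by Lemma \ref{l:lift} gives \eqref{e:main1}, and bounding it by Lemma \ref{l:strategy}(c) gives \eqref{e:main2}. \qed

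\subsection{Proof of Theorem \ref{t:stable}}

Use the lifting of Lemma \ref{l:lift}. The assumption on $\cM$ implies that $p\le Q^C$. Let $S$ be the set of primes $v\nmid\fn$ of norm at most $Q^{C_1}$, and let $\cR$ be $\cR_\cT$ for the corresponding test set. If $C_1$ is large, Lemma \ref{l:sep} and the triangle inequality show that at most one cuspidal $\pi$ of the type of $W$ has $d_S(\Pi,\pi)\le Q^{-C_1}$. Put $\varphi=f_\pi$ if there is such a $\pi$, and $\varphi=0$ otherwise.

By Lemma \ref{l:strategy}(a) and (b), $\|f-\varphi\|_2\le Q^C\cR$. The function $f-\varphi$ is cuspidal above $Y_0$. It is the projection of $f$ onto an invariant subspace, so it satisfies the Sobolev bound in \eqref{e:res}. By \eqref{e:ell} and Lemma \ref{l:loc}, $\sup|f-\varphi|\le Q^C\cR$. Hence $\sup_\fS|F-\varphi|\le Q^C\cR$. The bounds for $\cR$ in Lemma \ref{l:lift} and Lemma \ref{l:strategy}(c) give \eqref{e:stable}.

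The first inequality in \eqref{e:twosided} holds because $\varphi$ is automorphic. For the second, move $g\in\fS(H)$ into $\fS$ by an element of $G(k)$. This shows that
$$|F(g)-\varphi(g)|\le\delta^*(H)+\sup_\fS|F-\varphi|.$$
Now use \eqref{e:stable} and $\delta(Q^A)\le\delta^*(H)$.

Suppose that $\sup_\fS|F-\varphi|\le\frac12\sup_\fS|F|$. Then $\varphi\ne0$. Since $\varphi$ has the $K_\infty$-type of $W$ and $|\cC_1(\pi)-\lambda_1|\le1$, it is an eigenfunction of $\Delta$ with eigenvalue within one of $\lambda_0$. So Lemma \ref{l:loc} gives
$$\tfrac12\sup_\fS|F|\le\sup|\varphi|\le Q^C\|\varphi\|_2 .$$
For any test set $\cT$, keep only the term $\pi$ in Lemma \ref{l:strategy}(b). We get $d_\cT(\Pi,\pi)^{1/2}\sup_\fS|F|\le Q^C\cR_\cT$, and \eqref{e:main1} and \eqref{e:main2} follow as before. \qed

\subsection{Proof of Theorem \ref{t:classical}}

Fix an everywhere unramified cuspidal representation $\pi_0$ of $PGL(n,\A)$, which exists by \cite{LV}. Then $d_S(\Pi,\pi_0)\le(Qq)^C$. Among all such representations, let $\pi$ minimize $d_S(\Pi,\pi)$. The minimum exists by (F1). In both alternatives of Lemma \ref{l:strategy}(d) we now have
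\begin{equation}\label{e:both}
d_S(\Pi,\pi)^{1/2}\sup_\fD|F|\le(Qq)^C\cR_\cT,
\end{equation}
for any lifting, where $\cT$ is the test set of $S$. Since $G(\A)=B(\Q)Z_+SL(n,\R)K$, we may work on $\mathbb H^n$.

For (a) and (b) we use Lee's smoothing of $\widetilde F$. Let $h\ge0$ be a bi-$SO(n)$-invariant bump function on $SL(n,\R)$ of integral one and radius $\rho Q^{-C}$. We can choose it so that its derivatives of bounded order have $L^1$ norm at most $(Q/\rho)^C$. As $F$ is an eigenfunction of all invariant differential operators, $F*h=\widehat hF$, where $\widehat h$ is the spherical transform at the parameter of $\Pi_\infty$. That parameter has size at most $Q^C$. So if the exponent in the radius is large enough, then $|\widehat h|\ge\frac12$ and $h$ is supported in $\cB(2)$. Put $f=\widetilde F*h/\widehat h$. Since $\widetilde F$ is bounded, so is each derivative of $f$. From $f-F=(\widetilde F-F)*h/\widehat h$ we get property (iii) on $\fF$, with
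$$\eta=(Q/\rho)^C\sup_{\fF_\rho}|F-\widetilde F| .$$

For $z\in\fF$, the last row of $z$ is a shortest non-zero vector of the lattice $\Z^nz$. So for almost all $z$ we have $\widetilde F(z)=F(\gamma z)$, where $\gamma\in GL(n,\Z)$ is any matrix for which $e_n\gamma z$ is a shortest vector. Suppose that $z\in\fS(H)$ and $y_j(z)>H^{2n^2}$, and let $u\in N_j(\R)$. By Lemma \ref{l:red}(ii), the shortest vectors of $\Z^nuz$ have coordinate vectors in the span of $e_{j+1},\dots,e_n$. This span is fixed pointwise by $u$. So one $\gamma\in P_j(\Z)$ serves for all $u$, and $\widetilde F_{N_j}(z)=0$ for almost all such $z$ by \eqref{e:F}. By \eqref{e:y}, $f$ is cuspidal above $Y_0$. In the same way, $f=F$ wherever all $y_j\ge Y_0$. Thus $f$ is a lifting.

Now (b) follows from \eqref{e:both} and Lemma \ref{l:strategy}(c). For (a), note that Hecke operators commute with the convolution, and that $(T-T(\Pi))\widetilde F=T(\widetilde F-F)$ on $\fF$. So $\cR_\cT\le\eta+q^C\sup_{\fF_S}|F-\widetilde F|$.

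For (c), use \eqref{e:both} with the lifting of Lemma \ref{l:lift}. It remains to show that
\begin{equation}\label{e:euclid}
\delta(H)\le H^C\sup\{|F(wz)-F(z)|:z\in SL(n,\R),\ \|z\|\le H^C\}.
\end{equation}
Let $g\in\cB(H)$. Over $\Q$, the finite part of $h$ in Lemma \ref{l:red}(i) can be taken in $GL(n,\widehat\Z)$. Applying that lemma to $g$ and $wg$, we find that $F(wg)-F(g)=F(\gamma z)-F(z)$, where $\gamma\in GL(n,\Z)$, $z\in SL(n,\R)$, and both have norm at most $H^C$.

We may assume that $\gamma\notin P(\Z)$. Write its last row as $(a\xi,b)$, with $\xi\in\Z^{n-1}$ primitive, $a\ge1$ and $\gcd(a,b)=1$. By Euclid's algorithm, $\xi$ is the last row of some $\beta\in GL(n-1,\Z)$ of norm at most $H^C$. The convergents of $b/a$ give vectors $x_0=(0,1),x_1,\dots,x_l=(a,b)$ of size at most $H^C$, with $l\ll\log H$, such that consecutive vectors form bases of $\Z^2$. Let $\gamma_i$ be the matrix with rows $x_{i+1}$ and $x_i$, and put $z_i=\diag(I_{n-2},\gamma_i)\diag(\beta,1)z$. For $\gamma'\in GL(n,\Z)$, the value $F(\gamma'z)$ depends only on the last row of $\gamma'$. Therefore
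$$F(\gamma z)-F(z)=\sum_{0\le i<l}\big(F(wz_i)-F(z_i)\big).$$
Multiplying $z_i$ on the right by an element of $O(n)$, we may assume that $\det z_i=1$. This proves \eqref{e:euclid}. \qed

\subsection{Sharpness}

Let $\pi$ be a cuspidal representation in $L^2([G])$. Take local data with $\Pi_v=\pi_v$ at all places, so that the quasi-form is a cusp form $F_0$. Let $v$ be a prime dividing neither $\fn$ nor the different. Change $\pi_v$ to another unramified unitary generic representation $\Pi_v$ with the same central character, keeping $W_v(1)$ fixed. This does not change $Q$ or $p$. Let $D$ be the minimum of $d_{\{v\}}(\Pi,\pi')^{1/2}$ over cuspidal $\pi'$ of the type of $W$.

\begin{prop}\label{p:sharp}
Fix $H\ge2$, and allow implied constants to depend on $H$ and on the original data.
\begin{enumerate}[\rm(a)]
\item For fixed $v$, there is a sequence of choices of $\Pi_v$ with $D>0$, $D\to0$ and $\epsilon(H)\ll D$.
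\item One can choose $\Pi_v$ for each large $v$ so that $D\gg1$ and $\epsilon(H)\ll_l|v|^{-l}$ for every $l$.
\end{enumerate}
\end{prop}

\begin{proof}
By (F1), only finitely many $\pi'$ of the type of $W$ have $\sum_{i\ge1}|\lambda_i-\cC_i(\pi')|^2\le1$. For lower bounds on $D$ we need only consider these. By the formula of Shintani and Casselman--Shalika \cite{CS}, $W_v(\diag(t_i))/W_v(1)$ is a polynomial in the eigenvalues $T_v^{(j)}(\Pi)$ for $j<n$. It vanishes unless all $|t_j/t_{j+1}|_v\le1$. For arbitrary complex Satake parameters of modulus at most $|v|$ and with the given product, it is bounded by $\prod_j|t_j/t_{j+1}|_v^{-C}$.

(a) The admissible Satake parameters are the multisets with the given product that are stable under $\alpha\mapsto1/\overline\alpha$ and satisfy $|v|^{-1/2}<|\alpha|<|v|^{1/2}$ \cite{Tadic}. Their elementary symmetric functions fill an open subset of a real vector space of dimension $n-1$. So we can let $\Pi_v\to\pi_v$ with $\Pi_v\ne\pi_v$. By the finiteness above, eventually $D=d_{\{v\}}(\Pi,\pi)^{1/2}$. By domination with a gauge, $F(g)$ is holomorphic in the eigenvalues near those of $\pi_v$, and it is bounded uniformly for $g$ in a compact set. Cauchy's estimate gives $F-F_0\ll D$ on compact sets. So $\delta(H)\ll D$ and $\sup_\fS|F|\gg1$.

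(b) As $\Pi_v$ runs over the tempered choices, $|T_v^{(1)}(\Pi)|$ takes all values in $[0,n]$. So we can keep $T_v^{(1)}(\Pi)$ at distance $\gg1$ from the boundedly many numbers $T_v^{(1)}(\pi')$. Then $D\gg1$. The old and new functions $W_v$ agree when all $t_j/t_{j+1}$ are units. So their difference is at most $2|W_v(1)|\,|v|^{-l}\prod_j|t_j/t_{j+1}|_v^{-C-l}$. The difference of the global Whittaker functions is therefore at most $|v|^{-l}$ times a gauge independent of $v$. Hence $F-F_0\ll_l|v|^{-l}$ on compact sets, and the claim follows.
\end{proof}

\end{document}
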